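\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\JT}{\mathrm{JT}}

\begin{document}

\title[Hadamard products of Jacobi--Trudi matrices]{Monomial positivity for Hadamard products of Jacobi--Trudi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokal conjectured that the entrywise product of two dual Jacobi--Trudi matrices, in separate alphabets, has monomial-positive minors. We prove this for every skew shape in which each row shares at most half of its boxes with the next. For products of $k$ matrices in $n$ variables each, we prove it for all minors once $k\geq (n+1)\log 2$. Both results follow from one numerical criterion, which allows the factors to have different shapes and whose constant is optimal. The main tool is a version of the Katkova--Vishnyakova theorem over partially ordered rings. The two-factor conjecture for arbitrary shapes is not settled here.
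\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Toeplitz matrix $E(x)=(e_{j-i}(x))$ of elementary symmetric functions has skew Schur functions as its nonzero minors \cite[\S I.5]{mac}. These minors are therefore nonnegative whenever the variables are. The Jacobi--Trudi identity explains this fact and improves on it: every coefficient of every minor is nonnegative.

Entrywise, or \emph{Hadamard}, products do not usually preserve total nonnegativity. The matrices $E(x)$ are an exception. By a theorem of Mal\'o \cite{malo}, the polynomial $\sum_m e_m(x)e_m(y)t^m$ has only real roots when $x$ and $y$ are finite lists of nonnegative numbers. It follows that the minors of $E(x)*E(y)$ take nonnegative values; see \cite{wagner} for extensions. Sokal conjectured that this, too, holds coefficient by coefficient (see \cite{akos}). That is, for every skew shape $\lambda/\mu$,
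\begin{equation}\label{e.sokal}
 \det\Big( e_{\lambda_i-\mu_j-i+j}(x)\, e_{\lambda_i-\mu_j-i+j}(y)\Big)
 \quad\text{should be monomial-positive.}
\end{equation}

To my knowledge, the strongest result in the literature is due to Angarone, Kim, Oh, and Soskin \cite{akos}. They work with any number of factors, possibly of different shapes. When the shapes contain no block with three rows and two columns, they prove Schur positivity of the determinant, and indeed of all Temperley--Lieb immanants.

Here we prove monomial positivity for shapes which may contain arbitrarily large blocks. Take $k$ skew shapes, each with its own alphabet. In the $l$th shape, let $\ell_i^{(l)}$ be the length of row $i$, and let $o_i^{(l)}$ be the number of columns that it shares with row $i+1$. In its simplest form, our main theorem says that the determinant of the Hadamard product is monomial-positive as soon as
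\begin{equation}\label{e.simple}
 \prod_{l=1}^k \frac{\ell_i^{(l)}+1}{o_i^{(l)}} \geq 4 \qquad\text{for all } i.
\end{equation}
The number of rows and the number of variables are arbitrary. The full statement, Theorem~\ref{t.main}, has the following consequences.
\begin{itemize}
\item Conjecture \eqref{e.sokal} holds when each row shares at most half of its boxes with the next. It also holds for parallelograms whose rows have length $L$ and move sideways by about $\sqrt L$ at each step (Corollary~\ref{c.two}).
\item A Hadamard product of $k\geq(n+1)\log 2$ matrices $E(x^{(l)})$, in $n$ variables each, has \emph{all} of its minors monomial-positive (Corollary~\ref{c.many}).
\item Among shapes with overlaps at most $d$, not necessarily equal to one another, the number of factors needed to force monomial positivity is asymptotic to $d\log 4$ (Theorem~\ref{t.sharp}).
\end{itemize}
The last result includes the fact that $4$ is the best constant in \eqref{e.simple}. It also marks the limit of the method, which never uses equality of the shapes. The full conjecture \eqref{e.sokal} lies beyond that limit, and I have not been able to prove it.

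The constant $4$ has a history. It appears in Hutchinson's criterion for real-rootedness \cite{hutchinson}. Craven and Csordas \cite{cc} showed that a positive real matrix is totally positive if its adjacent $2\times2$ cross-ratios exceed an absolute constant. Katkova and Vishnyakova \cite{kv} found the optimal constants, which increase to $4$ with the size of the matrix. For Hadamard powers of real matrices, see \cite{fj}. Theorem~\ref{t.det} is a counterpart of the Katkova--Vishnyakova theorem in which the inequalities hold coefficientwise and division is not available. Its hypotheses are imposed only on one side of the diagonal, and this is what permits infinitely many variables. As in \cite{kv}, the proof combines a Laplace expansion with inductive bounds on minors. Propagating a lower bound for the ratio of successive partition functions is also a standard device for the hard-core lattice gas \cite{ss}.

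Notation is fixed in \S\ref{s.jt}. The two ingredients, an inequality for $2\times 2$ minors and a recursion for determinants, are proved in \S\ref{s.two} and \S\ref{s.det}. They are combined in \S\ref{s.main}, and \S\ref{s.apps} contains the applications and the proof of optimality.

\section{Jacobi--Trudi matrices}\label{s.jt}

\subsection{Ordered algebras}

An \emph{ordered algebra} is a commutative $\R$-algebra $R$ with a subset $R_{\geq0}$ which contains $\R_{\geq0}$ and is closed under sums and products. We write $a\geq b$ when $a-b\in R_{\geq0}$. Inequalities may be added, and they may be multiplied by elements of $R_{\geq0}$. In particular, $a\geq b\geq0$ and $a'\geq b'\geq0$ imply $aa'\geq bb'$.

The case we need is the algebra of functions which are separately symmetric in disjoint alphabets $x^{(1)},\ldots,x^{(k)}$, finite or infinite. There $f\geq0$ means that $f$ is \emph{monomial-positive}: all of its coefficients are nonnegative. As usual, $e_0=1$ and $e_m=0$ for $m<0$.

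\subsection{Shapes}

A skew shape $\lambda/\mu$ with $r$ rows, some possibly empty, has the dual Jacobi--Trudi matrix
\[
 \JT_{\lambda/\mu}(x)=\big(e_{p_i-q_j}(x)\big)_{1\leq i,j\leq r},
 \qquad p_i=\lambda_i-i,\quad q_j=\mu_j-j .
\]
Its determinant is the skew Schur function of the conjugate shape. The sequences $p$ and $q$ are strictly decreasing.

Conversely, each square submatrix of $E(x)$ has the form $(e_{p_i-q_j})$ for strictly decreasing sequences $p$ and $q$. If $p_i<q_i$ for some $i$, then the entries in rows $i,\ldots,r$ and columns $1,\ldots,i$ all vanish. Any Hadamard product with such a factor has determinant zero. Otherwise the submatrix is $\JT_{\lambda/\mu}$ for some skew shape. So statements about minors reduce to statements about shapes.

Assume $r\geq2$. We record the row lengths, the overlaps, and the smallest step of the inner boundary:
\[
 \ell_i=\lambda_i-\mu_i,\qquad o_i=\lambda_{i+1}-\mu_i,\qquad
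 u=1+\min_{1\leq j<r}(\mu_j-\mu_{j+1}).
\]
Note that $o_i\leq\ell_i$. Rows $i$ and $i+1$ share $o_i$ columns if $o_i>0$, and none otherwise. In terms of $p$ and $q$,
\begin{equation}\label{e.pq}
 p_i-q_i=\ell_i,\qquad p_{i+1}-q_i=o_i-1,\qquad q_j-q_{j+1}\geq u .
\end{equation}

\begin{definition}\label{d.weight}
For $1\leq i<r$, the $i$th \emph{weight} of $\lambda/\mu$ is
\[
 \rho_i(\lambda/\mu)=\prod_{h=o_i}^{\ell_i}\Big(1+\frac uh\Big)
\]
if $o_i>0$, and $\rho_i(\lambda/\mu)=\infty$ otherwise.
\end{definition}

Weights are always greater than $1$. For $o_i>0$ there are two convenient lower bounds:
\begin{equation}\label{e.weight-bounds}
 \rho_i\geq\frac{\ell_i+1}{o_i}
 \qquad\text{and}\qquad
 \rho_i\geq 1+\frac{(\lambda_i-\lambda_{i+1}+1)\,u}{\ell_i}.
\end{equation}
For the first, replace $u$ by $1$ and telescope. For the second, observe that the product has $\lambda_i-\lambda_{i+1}+1$ factors, each at least $1+u/\ell_i$.

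\begin{example}
A rectangle of width $d$ has all its weights equal to $1+1/d$. The partition $(5,3,2)$ has $\rho_1=\frac43\cdot\frac54\cdot\frac65=2$ and $\rho_2=\frac32\cdot\frac43=2$.
\end{example}

\section{Two-by-two minors}\label{s.two}

We begin with a coefficientwise form of Newton's inequalities.

\begin{lemma}\label{l.newton}
For integers $s\geq0$ and $g,v\geq1$, we have
\[
 e_{s+g}\,e_{s+v}\ \geq\ \prod_{h=s+1}^{s+g}\Big(1+\frac vh\Big)\cdot e_s\,e_{s+g+v}.
\]
If the alphabet has $n\geq2$ variables, we also have
\[
 e_{s+g}\,e_{s+v}\ \geq\ \Big(1+\frac{v}{\lfloor n/2\rfloor}\Big)\, e_s\,e_{s+g+v}.
\]
\end{lemma}

\begin{proof}
It suffices to consider a monomial which occurs in $e_se_{s+g+v}$. For some $t$ with $0\leq t\leq s$, it has $s-t$ variables with exponent $2$ and $N=2t+g+v$ variables with exponent $1$. Its coefficient is $\binom Nt$ in $e_se_{s+g+v}$, and $\binom N{t+g}$ in $e_{s+g}e_{s+v}$. The ratio of these is
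\[
 \frac{t!\,(t+g+v)!}{(t+g)!\,(t+v)!}=\prod_{h=t+1}^{t+g}\Big(1+\frac vh\Big).
\]
This decreases as $t$ increases, which proves the first inequality. With $n$ variables we have $2t+2\leq N\leq n$. So the factor with $h=t+1$ is already at least $1+v/\lfloor n/2\rfloor$.
\end{proof}

\begin{example}
We have $e_2^2=m_{22}+2m_{211}+6m_{1111}$ and $e_1e_3=m_{211}+4m_{1111}$. So $e_2^2\geq\frac32e_1e_3$ in general, and $e_2^2\geq2e_1e_3$ in three variables.
\end{example}

The constant in the first inequality tends to $1$ as $s$ grows. In a Jacobi--Trudi matrix, then, a uniform constant is available only on the side of the diagonal where the degrees are small.

\begin{lemma}\label{l.cross}
Let $(a_{ij})=\JT_{\lambda/\mu}(x)$. Suppose $j\leq i<i'$ and $j<j'$, and put $m=j'-j$.
\begin{enumerate}
\item If $o_i\leq0$, then $a_{i'j}=0$.
\item If $o_i>0$, then
\[
 a_{ij}\,a_{i'j'}\ \geq\ \prod_{h=o_i}^{\ell_i}\Big(1+\frac{mu}h\Big)\cdot a_{ij'}\,a_{i'j}.
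\]
\item If $x$ has $n\geq2$ variables, then $a_{ij}\,a_{i'j'}\geq\big(1+m/\lfloor n/2\rfloor\big)\,a_{ij'}\,a_{i'j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $s=p_{i'}-q_j$, $g=p_i-p_{i'}$, and $v=q_j-q_{j'}$. Then
\[
 a_{ij}a_{i'j'}=e_{s+g}e_{s+v}\qquad\text{and}\qquad a_{ij'}a_{i'j}=e_{s+g+v}e_s .
\]
Since $j\leq i<i'$, the relations \eqref{e.pq} give
\[
 s\leq o_i-1,\qquad s+g\leq\ell_i,\qquad g\geq\ell_i-o_i+1,\qquad v\geq mu .
\]
The first of these proves (1). If $s<0$, the right-hand sides of (2) and (3) vanish, so assume $s\geq0$. Then (3) is the second part of Lemma~\ref{l.newton}. For (2), use the first part, and keep only the $\ell_i-o_i+1$ factors with the largest values of $h$. These values are positive, and they are at most $\ell_i,\ell_i-1,\ldots,o_i$, respectively.
\end{proof}

\section{A recursion for determinants}\label{s.det}

In this section, $R$ is any ordered algebra.

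\begin{definition}\label{d.steep}
A square matrix $A=(a_{ij})$ over $R$ is \emph{steep} if its entries lie in $R_{\geq0}$ and
\begin{equation}\label{e.steep}
 a_{ij}\,a_{i'j'}\ \geq\ \big(3(j'-j)+1\big)\,a_{ij'}\,a_{i'j}
\end{equation}
whenever $j\leq i<i'$ and $j<j'$.
\end{definition}

Steepness is preserved when we delete the last column together with any one row. Indeed, the column indices do not change, and row $i$ of the new matrix is row $i$ or row $i+1$ of the old one. In particular, leading principal submatrices of a steep matrix are steep.

\begin{theorem}\label{t.det}
Let $A$ be a steep $r\times r$ matrix. Let $D_t$ be its leading principal minor of size $t$, with $D_0=1$. Then
\begin{equation}\label{e.step}
 \tfrac12\,a_{rr}D_{r-1}\ \leq\ D_r\ \leq\ a_{rr}D_{r-1}.
\end{equation}
Consequently,
\[
 2^{1-r}a_{11}\cdots a_{rr}\ \leq\ \det A\ \leq\ a_{11}\cdots a_{rr}.
\]
\end{theorem}

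\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Assume the theorem for all smaller steep matrices. In particular, $D_t\geq0$ for $t<r$.

For $0\leq m<r$, let $M_m$ be the minor obtained by deleting the last column and row $r-m$. Expanding along the last column gives
\begin{equation}\label{e.laplace}
 D_r=T_0-T_1+T_2-\cdots,\qquad T_m=a_{r-m,r}\,M_m .
\end{equation}
We compare $T_m$ with the element
\[
 U_m=a_{r-m,r}\cdot\prod_{t=r-m}^{r-1}a_{t+1,t}\cdot D_{r-m-1}\ \geq\ 0 .
\]
Set $T_m=U_m=0$ for $m\geq r$, and note that $T_0=U_0=a_{rr}D_{r-1}$.

The submatrix which defines $M_m$ is steep, of size $r-1$. Its leading principal minor of size $r-m-1$ is $D_{r-m-1}$, and its last $m$ diagonal entries are $a_{t+1,t}$ for $r-m\leq t\leq r-1$. Applying \eqref{e.step} to it $m$ times, we find
\begin{equation}\label{e.TU}
 2^{-m}U_m\ \leq\ T_m\ \leq\ U_m .
\end{equation}

Next we show that the $U_m$ decrease quickly. Let $1\leq m<r$, and put $t=r-m$. By \eqref{e.steep} with $i=j=t$, $i'=t+1$, and $j'=r$,
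\[
 (3m+1)\,a_{t,r}\,a_{t+1,t}\ \leq\ a_{tt}\,a_{t+1,r}.
\]
By induction, $a_{tt}D_{t-1}\leq2D_t$. Together, these give
\begin{equation}\label{e.UU}
 U_m\ \leq\ \frac{2}{3m+1}\,U_{m-1}.
\end{equation}
The ratios for $m=1,2,3$ are $\frac12,\frac27,\frac15$, and all later ones are at most $\frac2{13}$. Summing geometric series and using \eqref{e.TU}, we obtain three inequalities:
\begin{align*}
 T_1&\leq U_1\leq\tfrac12T_0,\\
 \sum_{m\geq2}T_m&\leq\tfrac27\cdot\tfrac54\,U_1\leq\tfrac12U_1\leq T_1,\\
 \sum_{m\geq3}T_m&\leq\tfrac15\cdot\tfrac{13}{11}\,U_2\leq\tfrac14U_2\leq T_2 .
\end{align*}
Every $T_m$ is nonnegative, so \eqref{e.laplace} now yields
\[
 D_r\ \leq\ T_0-T_1+\sum_{m\geq2}T_m\ \leq\ T_0
\]
and
\[
 D_r\ \geq\ T_0-T_1+T_2-\sum_{m\geq3}T_m\ \geq\ \tfrac12T_0 .
\]
This is \eqref{e.step}. The last assertion follows by iteration, since $D_1=a_{11}$.
\end{proof}

\begin{remark}
Suppose a real matrix has positive entries, and $a_{ij}a_{i+1,j+1}\geq4a_{i,j+1}a_{i+1,j}$ for all $i,j$. Multiplying these inequalities and cancelling shows that every square submatrix is steep, because $4^m\geq3m+1$. This recovers the size-independent form of the theorem of \cite{kv}. Cancellation is not valid for coefficientwise inequalities, which is why Definition~\ref{d.steep} includes non-adjacent rows and columns.
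\end{remark}

\begin{example}\label{ex.tridiagonal}
Let $1<c<4$, and write $\sqrt c=2\cos\varphi$ with $0<\varphi<\pi/3$. Consider the tridiagonal matrix with $1$ on the diagonal and $c^{-1/2}$ next to it. Its determinants satisfy $D_r=D_{r-1}-D_{r-2}/c$, so
\begin{equation}\label{e.cheb}
 D_r=\sum_{h\geq0}(-1)^h\binom{r-h}{h}c^{-h}=c^{-r/2}\,\frac{\sin\big((r+1)\varphi\big)}{\sin\varphi}.
\end{equation}
There is an $r\geq3$ with $\pi<(r+1)\varphi<2\pi$, and for this $r$ the determinant is negative. This is the familiar reason that $4$ cannot be lowered for real matrices; cf.~\cite{kv}.
\end{example}

\section{The positivity criterion}\label{s.main}

Let $\theta_1,\ldots,\theta_k$ be skew shapes with $r\geq2$ rows each, and put
\[
 H(\theta_1,\ldots,\theta_k)=\det\Big(\JT_{\theta_1}(x^{(1)})*\cdots*\JT_{\theta_k}(x^{(k)})\Big).
\]
The product of the diagonal entries of this Hadamard product is
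\[
 \Pi=\prod_{l=1}^k\prod_{i=1}^r e_{\ell_i^{(l)}}(x^{(l)}).
\]

\begin{theorem}\label{t.main}
Suppose that
\begin{equation}\label{e.criterion}
 \prod_{l=1}^k\rho_i(\theta_l)\ \geq\ 4\qquad\text{for } 1\leq i<r .
\end{equation}
Then
\[
 2^{1-r}\,\Pi\ \leq\ H(\theta_1,\ldots,\theta_k)\ \leq\ \Pi .
\]
In particular, $H(\theta_1,\ldots,\theta_k)$ is monomial-positive, and it contains exactly the same monomials as $\Pi$.

If an alphabet $x^{(l)}$ has $n_l\geq2$ variables, then any of the weights $\rho_i(\theta_l)$ in \eqref{e.criterion} may be replaced by $1+1/\lfloor n_l/2\rfloor$, with the same conclusion.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.det}, it is enough to show that the Hadamard product $A=(a_{ij})$ is steep. Fix $j\leq i<i'$ and $j<j'$, and let $m=j'-j$. If some factor has $o_i\leq0$, then $a_{i'j}=0$ by Lemma~\ref{l.cross}(1), and \eqref{e.steep} holds.

Otherwise, the left-hand side of \eqref{e.criterion} is a finite product $\prod_\nu(1+\varepsilon_\nu)$. Each $\varepsilon_\nu$ is one of the numbers $u/h$ from Definition~\ref{d.weight}, or one of the numbers $1/\lfloor n_l/2\rfloor$. Apply part (2) or part (3) of Lemma~\ref{l.cross} to each of the $k$ matrices, as appropriate, and multiply the results. This gives
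\[
 a_{ij}\,a_{i'j'}\ \geq\ \prod_\nu(1+m\varepsilon_\nu)\cdot a_{ij'}\,a_{i'j}.
\]
The product is a polynomial in $m$ with nonnegative coefficients and constant term $1$. Since $m\geq1$, we have
\[
 \prod_\nu(1+m\varepsilon_\nu)\ \geq\ 1+m\Big(\prod_\nu(1+\varepsilon_\nu)-1\Big)\ \geq\ 1+3m,
\]
as required.
\end{proof}

By the first bound in \eqref{e.weight-bounds}, condition \eqref{e.simple} implies \eqref{e.criterion}.

\begin{remark}
Rotating a shape through $180^\circ$ reflects its matrix in the antidiagonal. Rotating all $k$ shapes therefore leaves $H$ unchanged, and it suffices to check \eqref{e.criterion} either before or after the rotation.
\end{remark}

\section{Examples and applications}\label{s.apps}

\subsection{Two factors}

For two equal shapes, \eqref{e.criterion} asks that every weight be at least $2$. The bounds \eqref{e.weight-bounds} give the following cases of Sokal's conjecture.

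\begin{corollary}\label{c.two}
The determinant \eqref{e.sokal} is monomial-positive, in any number of variables, provided that for each $i<r$ at least one of the following holds:
\begin{enumerate}
\item $2o_i\leq\ell_i+1$;
\item $(\lambda_i-\lambda_{i+1}+1)\,u\geq\ell_i$. \qed
\end{enumerate}
\end{corollary}

\begin{example}
Ribbons satisfy (1). So does every partition with $\lambda_i\geq2\lambda_{i+1}-1$ for all $i$. The partitions $(5,3,2)$, $(9,5,3,2)$, $(17,9,5,3,2),\ldots$ are examples, and each contains a block with three rows and two columns.
\end{example}

\begin{example}
Let $\mu_i=t(r-i)$ and $\lambda_i=\mu_i+L$. This is a parallelogram with $r$ rows of length $L$, and it satisfies (2) whenever $L\leq(t+1)^2$. Take $L=t^2$ with $t$ even. Then consecutive rows share a fraction $1-1/t$ of their boxes, and any $t/2+1$ consecutive rows have $t^2/2$ columns in common. No bound on $r$ is needed.
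\end{example}

\subsection{Many factors}

With more factors, the restrictions on the shapes become weaker. For a finite number of variables they eventually disappear.

\begin{corollary}\label{c.many}
Let $d\geq1$ and $n\geq2$ be integers.
\begin{enumerate}
\item Suppose all overlaps of $\theta_1,\ldots,\theta_k$ are at most $d$, and $k\geq(2d+1)\log2$. Then $H(\theta_1,\ldots,\theta_k)$ is monomial-positive, in any number of variables.
\item Suppose each alphabet has $n$ variables, and $k\geq(n+1)\log2$. Then $H(\theta_1,\ldots,\theta_k)$ is monomial-positive for all shapes. In particular, every minor of $E(x^{(1)})*\cdots*E(x^{(k)})$ is monomial-positive.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), every weight is at least $1+1/d$. Since $\log(1+1/d)\geq2/(2d+1)$, we have $(1+1/d)^k\geq4$. For (2), use the last part of Theorem~\ref{t.main} and the same estimate with $d=\lfloor n/2\rfloor$.
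\end{proof}

\subsection{Optimality}

Let $K(d)$ be the least positive integer such that the conclusion of Corollary~\ref{c.many}(1) holds for all $k\geq K(d)$. Define $L(n)$ in the same way for part (2). In both definitions, the shapes are allowed to be different.

\begin{theorem}\label{t.sharp}
The constant $4$ in Theorem~\ref{t.main} cannot be replaced by a smaller one. Moreover,
\[
 \lim_{d\to\infty}\frac{K(d)}{d}=\log4
\]
and
\[
 \tfrac12\log2\ \leq\ \liminf_{n\to\infty}\frac{L(n)}n\ \leq\ \limsup_{n\to\infty}\frac{L(n)}n\ \leq\ \log2 .
\]
\end{theorem}

\begin{proof}
The upper bounds come from Corollary~\ref{c.many}. For the rest, fix $1<c<4$, and choose $r\geq3$ so that \eqref{e.cheb} is negative. We will construct Hadamard products which imitate the matrix of Example~\ref{ex.tridiagonal}.

We treat two specializations $e_m\mapsto\gamma(m)$ together.
\begin{itemize}
\item[(I)] The alphabets are infinite, $\gamma(m)=1/m!$, and $V=D$, where $D$ is a large integer.
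\item[(II)] The alphabets have $n$ variables, $\gamma(m)=\binom nm$, $V=n/4$, and $D=\lfloor n/2\rfloor$.
\end{itemize}
In case (I), the specialization sends a symmetric function of degree $N$ to its coefficient of $x_1\cdots x_N$, divided by $N!$. In case (II), it sets every variable equal to $1$. In either case, if $H$ specializes to a negative number, then $H$ has a negative coefficient.

Put $M=\lfloor D^{2/3}\rfloor$ and
\[
 \delta(m)=\log\frac{\gamma(m)^2}{\gamma(m-1)\gamma(m+1)} .
\]
This equals $\log(1+\frac1m)$ in case (I), and $\log(1+\frac1m)+\log(1+\frac1{n-m})$ in case (II). So as $D\to\infty$, we have $\delta(m)=(1+o(1))/V$, uniformly for $|m-D|\leq 2rM$.

Given $g_1,\ldots,g_{r-1},v_1,\ldots,v_{r-1}\in\{1,M\}$, define a shape by
\[
 p_r=D-r,\quad q_r=-r,\quad p_i=p_{i+1}+g_i,\quad q_j=q_{j+1}+v_j .
\]
For large $D$ this is a skew shape, and all the degrees $p_i-q_j$ lie within $rM$ of $D$. For a matrix $B=(b_{ij})$ with positive real entries, write
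\[
 \tau_{ij}(B)=\log\frac{b_{ij}\,b_{i+1,j+1}}{b_{i,j+1}\,b_{i+1,j}},\qquad 1\leq i,j<r .
\]
These numbers add under Hadamard products. For the matrix $(\gamma(p_i-q_j))$, telescoping gives
\begin{equation}\label{e.tau}
 \tau_{ij}=\sum_{h=1}^{g_i}\sum_{h'=1}^{v_j}\delta(p_{i+1}-q_j+h+h'-1)=(1+o(1))\,\frac{g_iv_j}{V}.
\end{equation}

Now take $k_0=\lceil V\log c\,\rceil$ copies of the shape with all $g_i=v_j=1$, which is the rectangle $(D^r)$. For each of the $2(r-2)$ pairs $(i,j)$ with $|i-j|=1$ and $1\leq i,j<r$, take one further shape, with $g_i=v_j=M$ and all the other steps equal to $1$. Let $B$ be the specialization of the Hadamard product of all these matrices. Since $M/V\to0$ and $M^2/V\to\infty$, equation \eqref{e.tau} shows that
\[
 \tau_{ij}(B)\longrightarrow
 \begin{cases}\infty&\text{if }|i-j|=1,\\ \log c&\text{otherwise.}\end{cases}
\]

For a permutation $w\in S_r$, put
\[
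 m_{ij}(w)=\min(i,j)-\#\{t\leq i: w(t)\leq j\}\ \geq\ 0 .
\]
Up to adding a function of $t$ and a function of $t'$, the number $\log b_{tt'}$ is equal to $\sum_{i\geq t,\,j\geq t'}\tau_{ij}(B)$. It follows that
\begin{equation}\label{e.ratio}
 \prod_{t=1}^r\frac{b_{t,w(t)}}{b_{tt}}=\exp\Big(-\sum_{i,j}m_{ij}(w)\,\tau_{ij}(B)\Big).
\end{equation}
If $w(t)\geq t+2$ for some $t$, then $m_{t,t+1}(w)\geq1$. If $w(t)=j\leq t-2$, then $m_{j+1,j}(w)\geq1$. In both cases \eqref{e.ratio} tends to $0$.

Every other permutation is a product of some number $h$ of disjoint adjacent transpositions. For it, $m_{ii}(w)=1$ when $(i,i+1)$ is one of these transpositions, and all other $m_{ij}(w)$ vanish. So \eqref{e.ratio} tends to $c^{-h}$. There are $\binom{r-h}h$ such permutations. Therefore
\[
 \frac{\det B}{b_{11}\cdots b_{rr}}\ \longrightarrow\ \sum_{h\geq0}(-1)^h\binom{r-h}hc^{-h}\ <\ 0,
\]
and $H$ has a negative coefficient for all large $D$.

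In case (I), the rectangles alone contribute $(1+1/D)^{k_0}$ to each product in \eqref{e.criterion}. This tends to $c$, and the other weights exceed $1$. As $c<4$ was arbitrary, no constant smaller than $4$ will do. All overlaps are at most $D+rM+1$. Given a large $d$, we may thus take $D=d-\lceil d^{3/4}\rceil$, and conclude that $K(d)>k_0\sim d\log c$. In case (II), we get $L(n)>k_0\sim\frac n4\log c$. Letting $c\to4$ completes the proof.
\end{proof}

\subsection{What remains}

The examples in Theorem~\ref{t.sharp} use unequal shapes, so they do not contradict \eqref{e.sokal}. In case (II), Mal\'o's theorem shows that equal shapes could never give a negative value. What the examples show is that a proof of the full conjecture must use the equality of the shapes in an essential way. For instance, Theorem~\ref{t.main} covers every rectangle of width $d$ once there are $(2d+1)\log 2$ factors, whereas the conjecture predicts that two suffice.

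Within the range of the present method, one feature of the criterion is not local. The number $u$ in Definition~\ref{d.weight} is a minimum over the whole shape, and it is needed so that steepness passes to submatrices.

\begin{question}
Does $H(\theta_1,\ldots,\theta_k)$ remain monomial-positive if, in \eqref{e.criterion}, each weight $\rho_i$ is computed with $1+\mu_i-\mu_{i+1}$ in place of $u$?
\end{question}

\end{document}
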